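\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short construction of limit aperiodic and repetitive colorings of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an infinite connected simple graph $X$ of maximum degree $\Delta<\infty$. \'Alvarez L\'opez and Barral Lij\'o proved that $X$ has a limit aperiodic coloring by $\Delta$ colors, which can be chosen repetitive when $X$ is repetitive. We give a short and self-contained proof. Their infinite hierarchy of clusters is replaced by a single packing of disks of roughly equal volume, in which a square-free coloring of the graph of centers is recorded. The repetitive case follows by compactness. We also show that $\Delta-1$ colors do not suffice in general for limit aperiodicity, whatever the value of $\Delta$.
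\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s: intro}

\subsection{The distinguishing number}

Let $X$ be a connected, locally finite simple graph, and write $\deg X$ for the supremum of the degrees of its vertices. A vertex coloring $\phi$ of $X$ is \emph{aperiodic} when the identity is the only automorphism of $X$ that preserves it. The least number of colors in such a coloring is the \emph{distinguishing number} $D(X)$ of Albertson and Collins \cite{AC}. For finite $X$, Collins and Trenk \cite{CT} and Klav\v zar, Wong and Zhu \cite{KWZ} showed that $D(X)\le\deg X$, with the exceptions $K_n$, $K_{n,n}$ and $C_5$. For infinite $X$ with $3\le\deg X<\infty$, Lehner, Pil\'sniak and Stawiski \cite{LPS} obtained $D(X)\le\deg X-1$.

\subsection{Limits of colored graphs}

Let $D(x,R)$ be the closed disk of center $x$ and radius $R$, regarded as an induced subgraph. Square brackets denote isomorphism classes of pointed colored graphs. A \emph{copy} in $(Y,\psi)$ of the colored disk $(D(x,R),x,\phi)$ is a disk $D(y,R)$ of $Y$ with $[D(y,R),y,\psi]=[D(x,R),x,\phi]$. A connected colored graph $(Y,\psi)$ is a \emph{limit} of $(X,\phi)$ if each of its colored disks has a copy in $(X,\phi)$. Following \cite{AB}, we call $\phi$:
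\begin{description}
\item[limit aperiodic] if all limits of $(X,\phi)$ are aperiodic;
\item[repetitive] if, for each colored disk of $(X,\phi)$, the centers of its copies are relatively dense in $X$, that is, the distance to the set of these centers is bounded on $X$.
\end{description}
Limits and repetitivity of uncolored graphs are defined by using a constant coloring.

\subsection{Main theorem}

Let $D_L(X)$ be the infimum of the numbers of colors in limit aperiodic colorings of $X$, and let $D_{RL}(X)$ be the analogous infimum over the colorings that are also repetitive. Our purpose is to give a short proof of the following result.

\begin{thm}[\'Alvarez L\'opez--Barral Lij\'o {\cite[Theorem~1.4]{AB}}]\label{t: main}
Every infinite connected simple graph $X$ satisfies $D_L(X)\le\deg X$, and every repetitive one satisfies $D_{RL}(X)\le\deg X$.
\end{thm}

There is nothing to prove if $\deg X=\infty$. The line $\Z$ shows that the bounds are attained in degree two. For larger degrees, it is left open in \cite{AB} whether one color can be saved, as in \cite{LPS}. For $D_L$ the answer is negative.

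\begin{prop}\label{p: sharp}
For every integer $\Delta\ge3$, there is an infinite tree $T$ with $D_L(T)=\deg T=\Delta$.
\end{prop}

In \cite[Section~2.3]{AB}, Theorem~\ref{t: main} is deduced from a finitary refinement, in which the constants measuring limit aperiodicity and repetitivity are chosen uniformly in $X$. Our proof does not pass through that refinement. It gives the uniformity for limit aperiodicity (Corollary~\ref{c: uniform}), but we make no claim about the constants of repetitivity.

\subsection{An idea of the proof}

The proof in \cite{AB} builds an infinite sequence of graphs, each formed by the centers of clusters of the previous one. At every level there are two kinds of clusters, according to the local growth, and all choices are made compatible with a second hierarchy, which provides repetitivity. Here we use one level and one kind of cluster.

If many colors are allowed, then a single level is known to be enough. Graphs of bounded degree have square-free colorings, by a theorem of Alon, Grytczuk, Ha\l uszczak and Riordan \cite{AGHR}, and such colorings exclude symmetries of all limits. This was exploited by Aubrun, Barbieri and Thomass\'e \cite{ABT} for Cayley graphs, in connection with the theorem of Gao, Jackson and Seward on colorings of groups \cite{GJS}, and by Elek \cite{Elek} for Schreier graphs. The difficulty is to get down to $\deg X$ colors.

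To do so, we pack $X$ with disjoint disks, join nearby centers to form a connected graph, and record a square-free coloring of (the square of) that graph inside the disks. A disk can record a number of labels that is exponential in its volume, and the number of labels needed is polynomial in the degree of the graph of centers. For disks of a fixed \emph{radius} this comparison may fail, because a thin disk can be close to exponentially many others. The new ingredient is to fix the \emph{volume} instead: around each vertex we take the largest disk with at most $V$ vertices. A doubling argument shows that at most $V^{1+\log_2V}$ of these disks contain any given vertex, regardless of the growth of $X$ (Lemma~\ref{l: overlap}). Hence $2^{O(\log^2V)}$ labels are needed, while exponentially many in $V$ are available.

The other ingredients are adapted from earlier work, and all of them are proved below. Giving different colors to siblings is the breadth-first method of \cite{CT}. Reserving the color $0$ for a marker along a geodesic and for free bits on a $3$-separated set comes from \cite[Section~7.5]{AB}. Square-free colorings are obtained by the counting argument of Rosenfeld \cite{Rosenfeld}. Finally, repetitivity is obtained by passing to a minimal set of limits. The obstacle to this noted in \cite[Section~1.4]{AB} is that a limit may have an underlying graph other than $X$. However, if $X$ is repetitive, then every minimal set also contains a coloring of $X$ itself; for Schreier graphs, this observation appears in \cite[Section~2.4]{Elek}.

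Theorem~\ref{t: main} is proved in Sections~\ref{s: prelim}--\ref{s: colorings}. Section~\ref{s: complements} contains the two complements mentioned above.

\section{Preliminaries on graphs and colorings}\label{s: prelim}

Graphs are simple, countable and of bounded degree, and $d$ denotes the graph distance. The vertices of a path are distinct. A set of vertices is \emph{$3$-separated} if its distinct elements are at distance at least $3$. The graph $G^2$ is obtained from $G$ by also joining the vertices at distance $2$. We write $[n]=\{0,\dots,n-1\}$.

\subsection{Siblings}\label{ss: siblings}

Let $X$ be connected, with $\deg X\le\Delta$, and let $\emptyset\ne S\subset X$. The \emph{level} of a vertex $v$ is $d(v,S)$, and its \emph{parents} are its neighbors of smaller level. Vertices outside $S$ with the same set of parents are \emph{siblings}, and the classes of this equivalence relation are the \emph{$S$-families}. The members of a family have the same level, and are at distance at most $2$ from each other.

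A family of level at least $2$ has at most $\Delta-1$ members, since their common parents have parents of their own. The same bound holds at level $1$ if every vertex of $S$ has a neighbor in $S$.

\begin{lem}[Cf.\ \cite{CT}]\label{l: siblings}
Let $\phi$ be a coloring of $X$ that is injective on every $S$-family, and let $g$ be an automorphism of $X$ that fixes $S$ pointwise. If every family has at most one member $v$ with $\phi(gv)\ne\phi(v)$, then $g=\id$.
\end{lem}

\begin{proof}
The map $g$ preserves levels. If it fixes all vertices of level $n$, then it permutes each family of level $n+1$. By the injectivity of $\phi$, it fixes all members of that family except possibly one, and hence all of them. The lemma follows by induction on $n$.
\end{proof}

\subsection{Square-free colorings}

A \emph{square} of a coloring $\lambda$ is a path $(v_1,\dots,v_{2n})$, $n\ge1$, with $\lambda(v_i)=\lambda(v_{n+i})$ for $1\le i\le n$. A coloring without squares is \emph{square-free}.\footnote{The usual term, \emph{nonrepetitive}, would be confusing here.}

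\begin{lem}[Cf.\ \cite{AGHR,Rosenfeld}]\label{l: square-free}
Let $\deg G\le m$, where $m\ge1$, and assign to every vertex $v$ a set $L(v)$ of at least $6m^2$ colors. Then $G$ has a square-free coloring $\lambda$ with $\lambda(v)\in L(v)$ for all $v$.
\end{lem}

\begin{proof}
We may assume that $|L(v)|=6m^2$ for all $v$ and, by compactness, that $G$ is finite. For $U\subset G$, let $c(U)$ count the square-free colorings of the induced subgraph $U$ from these sets. Since $c(\emptyset)=1$, it suffices to prove that
\begin{equation}\label{e: count}
c(U)\ge2m^2\,c(U\setminus\{v\})\qquad(v\in U)\;.
\end{equation}
We use induction on $|U|$. The colorings counted by $c(U\setminus\{v\})$ have $6m^2c(U\setminus\{v\})$ extensions to $U$. An extension that is not square-free has a square $(v_1,\dots,v_{2n})$ through $v$, and, reversing it if necessary, $v$ lies in its first half. For each $n$ there are at most $nm^{2n-1}$ such paths. Given the path, the extension is determined by its restriction to $U\setminus\{v_1,\dots,v_n\}$, which is square-free. By the induction hypothesis, applied $n-1$ times, there are at most $(2m^2)^{1-n}c(U\setminus\{v\})$ such restrictions. Thus \eqref{e: count} follows from
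\[
6m^2-\sum_{n\ge1}nm^{2n-1}(2m^2)^{1-n}=6m^2-4m\ge2m^2\;.\qedhere
\]
\end{proof}

\begin{lem}[Cf.\ \cite{ABT} and {\cite[Section~3]{Elek}}]\label{l: displacement}
If $G$ is connected, then any square-free coloring $\lambda$ of $G^2$ is an aperiodic coloring of $G$.
\end{lem}

\begin{proof}
Suppose that $g\ne\id$ is an automorphism of $(G,\lambda)$. If $g$ fixes a vertex, then some fixed vertex has a neighbor $v$ with $gv\ne v$, and $(v,gv)$ is a square in $G^2$. Otherwise, let $n=\min_vd(v,gv)\ge1$, and take a geodesic $(v_0,\dots,v_n)$ with $v_n=gv_0$. For $0\le i,j<n$ we have $gv_j\ne v_i$, because $d(v_j,v_i)<n$. So $(v_0,\dots,v_{n-1},gv_0,\dots,gv_{n-1})$ is a path, and it is a square.
\end{proof}

\section{Clusters}\label{s: clusters}

From now on, fix $\Delta\ge2$, and let $X$ be any infinite connected graph with $\deg X\le\Delta$. Choose a positive integer $k$, depending only on $\Delta$, with $2^k\ge\Delta^5(12k(k+2)+5)$. Setting $V=2^k$ and $m=V^{6(k+2)}$, we get
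\begin{equation}\label{e: constants}
2^{V/\Delta^5-2}\ge8m^2\;.
\end{equation}

For $x\in X$, let $r(x)$ be the largest integer $r$ with $|D(x,r)|\le V$, and call $C(x)=D(x,r(x))$ the \emph{cluster} of $x$. A disk of radius $4$ has fewer than $\Delta^5\le V$ vertices, and a disk of radius $r$ has more than $r$ vertices because $X$ is infinite. So $4\le r(x)<V$.

\begin{lem}\label{l: overlap}
For every $z\in X$, there are at most $V^{k+1}$ vertices $x$ with $z\in C(x)$.
\end{lem}

\begin{proof}
Given such an $x$, take a geodesic $(z=u_0,\dots,u_n=x)$; thus $n\le r(x)<2^k$. For $t\le n$ we have $D(u_t,t)\subset D(x,n)\subset C(x)$, and therefore $r(u_t)\ge t$. Hence $u_{\min\{2t,n\}}\in C(u_t)$. Setting $w_i=u_{\min\{2^i,n\}}$, it follows that each term of the sequence
\[
z,\ w_0,\ w_1,\ \dots,\ w_k=x
\]
after the first lies in the cluster of the preceding one. There are at most $V^{k+1}$ such sequences starting at $z$.
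\end{proof}

Let $H$ be the graph on the vertices of $X$ in which $x\ne y$ are adjacent if $C(x)\cap C(y)\ne\emptyset$. It contains all edges of $X$. A set $N\subset X$ is \emph{dominating} if every cluster meets $C(x)$ for some $x\in N$. For any $N\subset X$, let $G_N$ be the graph on $N$ in which $x\ne y$ are adjacent if $d_H(x,y)\le3$.

\begin{cor}\label{c: centers}
We have $\deg G_N^2\le m$. If $N$ is dominating, then $G_N$ is connected.
\end{cor}

\begin{proof}
By Lemma~\ref{l: overlap}, the disks of radius $1$ in $H$ have at most $V^{k+2}$ vertices. So those of radius $6$ have at most $m$ vertices, which gives the first assertion. For the second, join two given points of $N$ by a path $(u_0,\dots,u_n)$ in $X$, and choose $x_i\in N$ with $d_H(u_i,x_i)\le1$, $x_0=u_0$ and $x_n=u_n$. Then $d_H(x_i,x_{i+1})\le3$.
\end{proof}

\section{Colorings}\label{s: colorings}

\subsection{Adapted colorings of a cluster}

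A point $z$ of a set $Z\subset X$ is a \emph{marker} of $Z$ if $Z$ has a point at distance $1$ from $z$, but none at distance $2$. All distances here are measured in $X$.

\begin{defn}\label{d: adapted}
A coloring $\psi\colon C(x)\to[\Delta]$ is \emph{adapted} if:
\begin{enumerate}[(i)]
\item\label{i: injective} $\psi$ is injective on every $\{x\}$-family of $C(x)$;
\item\label{i: inside} $\psi^{-1}(0)\subset D(x,r(x)-1)$; and
\item\label{i: marker} $x$ is the unique marker of $\psi^{-1}(0)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{l: adapted}
For every $x\in X$, the set $L(x)=\{\,[C(x),x,\psi]\mid\psi\text{ is adapted}\,\}$ has at least $6m^2$ elements.
\end{lem}

\begin{proof}
Take a geodesic $(x=\tau_0,\tau_1,\tau_2,\tau_3)$, and a maximal $3$-separated subset $F$ of $D(x,r(x)-1)$ containing $\tau_0$ and $\tau_3$. Every point of $D(x,r(x)+1)$ is within distance $4$ of $F$. That disk has more than $V$ points, so $|F|>V/\Delta^5$.

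The only $\{x\}$-family of level $1$ consists of the neighbors of $x$, and it contains $\tau_1$. The other families have at most $\Delta-1$ members. So there is a coloring $\beta\colon C(x)\to[\Delta]$, injective on every family, with $\beta^{-1}(0)=\{\tau_0,\tau_1\}$. For each set $A$ with $\{\tau_0,\tau_3\}\subset A\subset F$, let $\psi_A$ be equal to $0$ on $A$ and to $\beta$ elsewhere.

The set $Z=\psi_A^{-1}(0)=A\cup\{\tau_1\}$ satisfies~\ref{i: inside}. It meets each family at most once, because the family of level $1$ misses $A$, while the others miss $\tau_1$ and have diameter at most $2$. This gives~\ref{i: injective}. Since $A$ is $3$-separated, the only adjacent points of $Z$ are $\tau_0$ and $\tau_1$, and no point of $Z$ is at distance $2$ from $\tau_0$. On the other hand, $d(\tau_1,\tau_3)=2$. This gives~\ref{i: marker}.

Let $g\colon(C(x),x,\psi_A)\to(C(x),x,\psi_{A'})$ be an isomorphism. For $v\notin Z$ we have $\psi_{A'}(gv)=\psi_A(v)\ne0$, and hence $\beta(gv)=\beta(v)$. Lemma~\ref{l: siblings}, applied to $\beta$, gives $g=\id$, and so $A=A'$. Thus $|L(x)|\ge2^{|F|-2}\ge6m^2$ by~\eqref{e: constants}.
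\end{proof}

\subsection{Admissible colorings}

\begin{defn}\label{d: admissible}
Given $\phi\colon X\to[\Delta]$, let $N$ be the set of markers of $\phi^{-1}(0)$, and let $S=\bigcup_{x\in N}C(x)$. We call $\phi$, or $(X,\phi)$, \emph{admissible} if:
\begin{enumerate}[(a)]
\item\label{a: dominating} $N$ is dominating;
\item\label{a: families} $\phi$ is injective on every $\{x\}$-family of $C(x)$, for $x\in N$, and on every $S$-family of $X$; and
\item\label{a: square-free} $\lambda(x)=[C(x),x,\phi]$ defines a square-free coloring of $G_N^2$.
\end{enumerate}
\end{defn}

The next three propositions show that admissible colorings exist, are aperiodic, and pass to limits.

\begin{prop}\label{p: existence}
The graph $X$ has an admissible coloring.
\end{prop}

\begin{proof}
Let $N\subset X$ be maximal among the sets whose points have pairwise disjoint clusters. Then $N$ is dominating. By Corollary~\ref{c: centers} and Lemmas~\ref{l: square-free} and~\ref{l: adapted}, $G_N^2$ has a square-free coloring $\lambda$ with $\lambda(x)\in L(x)$. On each $C(x)$, $x\in N$, define $\phi$ to be an adapted coloring representing $\lambda(x)$. Every vertex of $S=\bigcup_{x\in N}C(x)$ has a neighbor in $S$, so the $S$-families have at most $\Delta-1$ members. Color each of them injectively with colors in $\{1,\dots,\Delta-1\}$.

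It only remains to check that $N$ is the set of markers of $\phi^{-1}(0)$. By Definition~\ref{d: adapted}~\ref{i: inside}, each vertex of color $0$ lies, with all its neighbors, in one of the chosen clusters. As these are disjoint, vertices of color $0$ in different clusters are at distance at least $3$. Now apply Definition~\ref{d: adapted}~\ref{i: marker}.
\end{proof}

\begin{prop}\label{p: aperiodic}
Admissible colorings are aperiodic.
\end{prop}

\begin{proof}
An automorphism $g$ of $(X,\phi)$ satisfies $g(N)=N$ and $g(C(x))=C(gx)$ for all $x\in X$. So it induces an automorphism of $(G_N,\lambda)$, which is the identity by~\ref{a: dominating},~\ref{a: square-free}, Corollary~\ref{c: centers} and Lemma~\ref{l: displacement}. For $x\in N$, it follows that $g$ restricts to an automorphism of $(C(x),x,\phi)$, which is the identity by~\ref{a: families} and Lemma~\ref{l: siblings}. Thus $g$ fixes $S$ pointwise, and a second use of~\ref{a: families} and Lemma~\ref{l: siblings} gives $g=\id$.
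\end{proof}

\begin{prop}\label{p: local}
A connected colored graph $(Y,\psi)$ is admissible if each of its colored disks has a copy in some admissible colored graph.
\end{prop}

\begin{proof}
The hypothesis implies that $Y$ is infinite, $\deg Y\le\Delta$, and $\psi$ takes values in $[\Delta]$. In any such colored graph, the colored disk $D(v,V)$ determines $C(v)$, the class $[C(v),v,\psi]$, and whether $v\in N$. Since vertices adjacent in $H$ are at distance less than $2V$, the colored disk $D(v,13V)$ determines whether $v\in S$, and the neighbors of $v$ in $H$ and in $G_N^2$. So a failure of~\ref{a: dominating} at a vertex, or of~\ref{a: square-free} along a path, would be reproduced in every copy of a large enough disk. Hence~\ref{a: dominating} and~\ref{a: square-free} hold in $(Y,\psi)$. Under~\ref{a: dominating}, all vertices are at distance less than $V$ from $S$, so the colored disk $D(v,13V)$ also determines the families in~\ref{a: families} that contain $v$. Thus~\ref{a: families} holds for the same reason.
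\end{proof}

By Propositions~\ref{p: aperiodic} and~\ref{p: local}, admissible colorings are limit aperiodic. With Proposition~\ref{p: existence} for $\Delta=\deg X$, this proves the first assertion of Theorem~\ref{t: main}.

\subsection{Repetitive colorings}

Consider the classes $[Y,y,\psi]$ of pointed connected graphs of degree at most $\Delta$, colored by $[\Delta]$, where two classes are close if their colored disks of a large radius around the base points are isomorphic. There are finitely many classes of disks of each radius. So this space is compact and metrizable, by a diagonal argument, and a class is determined by its disks around the base point, by K\"onig's lemma. The \emph{hull} $\overline{[X,\phi]}$ is the closure of $\{\,[X,x,\phi]\mid x\in X\,\}$. It consists of the limits of $(X,\phi)$ with arbitrary base points, and it contains the hull of each of its members.

\begin{prop}\label{p: repetitive}
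If $X$ is repetitive, then it has a repetitive admissible coloring.
\end{prop}

\begin{proof}
Let $\phi$ be an admissible coloring of $X$. By compactness, any chain of hulls in $\overline{[X,\phi]}$ has a common point, whose hull is a lower bound for the chain. So, by Zorn's lemma, there is a minimal hull $\MM=\overline{[Y,\psi]}\subset\overline{[X,\phi]}$. It is the hull of each of its members.

Fix $p\in X$. Since $X$ is repetitive, all large enough disks of $X$ contain a copy of the uncolored disk $D(p,R)$. As $Y$ is a limit of $X$, it also contains such a copy for every $R$. Use it to transport $\psi$ to a coloring $\phi_R$ of $D(p,R)$. A subsequence of the colorings $\phi_R$ converges pointwise to a coloring $\phi'$ of $X$, and every disk $(D(p,R),p,\phi')$ has a copy in $(Y,\psi)$. So $[X,p,\phi']\in\MM$, and $\phi'$ is admissible by Proposition~\ref{p: local}.

If $\phi'$ were not repetitive, there would be a colored disk $P$ of $(X,\phi')$ and points $x_i\in X$ at distance greater than $i$ from the centers of all copies of $P$. An accumulation point of $[X,x_i,\phi']$ would be a member of $\MM$ with no copy of $P$. Its hull would not contain $[X,p,\phi']$, a contradiction.
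\end{proof}

This completes the proof of Theorem~\ref{t: main}.

\section{Complements}\label{s: complements}

\subsection{Uniform constants}

\begin{cor}\label{c: uniform}
For every positive integer $\epsilon$, there is some $\delta$, depending only on $\Delta$ and $\epsilon$, such that
\[
0<d(x,y)<\epsilon\Longrightarrow[D(x,\delta),x,\phi]\ne[D(y,\delta),y,\phi]
\]
for all admissible $(X,\phi)$ and $x,y\in X$.
\end{cor}

\begin{proof}
Otherwise, take a counterexample $(X_i,\phi_i,x_i,y_i)$ for each $\delta=i$. Any accumulation point $[Y,x,\psi]$ of $[X_i,x_i,\phi_i]$ is admissible by Proposition~\ref{p: local}. For every $R$, transporting a suitable $y_i$ to $Y$ gives a point $y$ with $0<d(x,y)<\epsilon$ and $[D(x,R),x,\psi]=[D(y,R),y,\psi]$. The same $y$ occurs for infinitely many $R$. So $[Y,x,\psi]=[Y,y,\psi]$, contradicting Proposition~\ref{p: aperiodic}.
\end{proof}

\subsection{Optimality of the number of colors}

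\begin{proof}[Proof of Proposition~\ref{p: sharp}]
Let $q=\Delta-1$, and let $T$ be the canopy tree: its vertices are the pairs $(h,j)$ of nonnegative integers, and $(h,j)$ is joined to $(h+1,\lfloor j/q\rfloor)$. Call $h$ the height. Each vertex of positive height has $q$ lower neighbors and one upper neighbor, so $\deg T=\Delta$. By Theorem~\ref{t: main}, it suffices to show that every aperiodic coloring $\phi\colon T\to[q]$ has a limit that is not aperiodic.

We claim that every vertex of height $h\ge1$ has exactly one lower neighbor of each color. Assume this at smaller heights. Then vertices of height $h-1$ with the same color have isomorphic colored trees below them. If two of them had the same upper neighbor, exchanging these trees would be a nontrivial automorphism of $(T,\phi)$. The claim follows by induction.

Now start with a line $(y_i)_{i\in\Z}$ of color $0$, where $y_{i-1}$ is regarded as a lower neighbor of $y_i$, and keep adding new vertices until every vertex has exactly one lower neighbor of each color. The shift $y_i\mapsto y_{i+1}$ extends to an automorphism of the resulting colored tree $(Y,\psi)$. By the claim, the colored tree below $y_R$, truncated at depth $2R$, is isomorphic to the tree below any vertex of $T$ of color $0$ and height $2R$. This isomorphism takes $D(y_0,R)$ onto a disk of radius $R$ in $T$. Hence $(Y,\psi)$ is a limit of $(T,\phi)$.
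\end{proof}

The tree $T$ is not repetitive, so this example does not decide whether the bound for $D_{RL}$ is optimal when $\Delta\ge3$.

\begin{thebibliography}{10}

\bibitem{AC}
M.O. Albertson and K.L. Collins, \emph{Symmetry breaking in graphs}, Electron. J. Combin. \textbf{3} (1996), no.~1, Research Paper~18.

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha\l uszczak, and O.~Riordan, \emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms \textbf{21} (2002), 336--346.

\bibitem{AB}
J.A. \'Alvarez~L\'opez and R.~Barral~Lij\'o, \emph{Limit aperiodic and repetitive colorings of graphs}, arXiv:1807.09256.

\bibitem{ABT}
N.~Aubrun, S.~Barbieri, and S.~Thomass\'e, \emph{Realization of aperiodic subshifts and uniform densities in groups}, Groups Geom. Dyn. \textbf{13} (2019), no.~1, 107--129.

\bibitem{CT}
K.L. Collins and A.N. Trenk, \emph{The distinguishing chromatic number}, Electron. J. Combin. \textbf{13} (2006), no.~1, Research Paper~16.

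\bibitem{Elek}
G.~Elek, \emph{Uniformly recurrent subgroups and simple $C^*$-algebras}, J. Funct. Anal. \textbf{274} (2018), 1657--1689. Section numbers refer to arXiv:1704.02595.

\bibitem{GJS}
S.~Gao, S.~Jackson, and B.~Seward, \emph{A coloring property for countable groups}, Math. Proc. Cambridge Philos. Soc. \textbf{147} (2009), no.~3, 579--592.

\bibitem{KWZ}
S.~Klav\v{z}ar, T.-L. Wong, and X.~Zhu, \emph{Distinguishing labellings of group action on vector spaces and graphs}, J. Algebra \textbf{303} (2006), no.~2, 626--641.

\bibitem{LPS}
F.~Lehner, M.~Pil\'sniak, and M.~Stawiski, \emph{Distinguishing infinite graphs with bounded degrees}, arXiv:1810.03932.

\bibitem{Rosenfeld}
M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), no.~3, Paper~3.43.

\end{thebibliography}

\end{document}
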